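\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}[example]{Definition}
\newtheorem{remark}[example]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\inte}{int}
\newcommand{\f}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[The transverse diameter theorem beyond orbifolds]{The transverse diameter theorem for Lorentzian foliations beyond orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
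We prove a transverse Avez--Seifert theorem and the sharp timelike diameter bound for transversely globally hyperbolic Lorentzian foliations with locally Hausdorff leaf space. This removes the compactness of the leaves from a theorem of Caramello, Puel Martins and Costa e Silva, and weakens its separation hypothesis. A second version allows leaves that are not closed. We also show that good causality alone does not suffice: in every codimension $q\geq2$ there is a transversely globally hyperbolic foliation with a transverse time function and a positive timelike Ricci bound in which all chronologically related leaves are at infinite distance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The timelike diameter theorem of Beem and Ehrlich \cite[Thm.~11.9]{beem} says that in a globally hyperbolic $q$-dimensional spacetime with $\ric\geq(q-1)C>0$ on unit timelike vectors, no timelike curve is longer than $\pi/\sqrt C$. It has become a standard test for Lorentzian geometry in low regularity, with versions under synthetic curvature bounds \cite{bnr,cm} and for Lipschitz metrics \cite{braun}. The underlying spaces in these works are all metrizable.

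Leaf spaces of foliations are irregular in a different way. Their geometry is smooth on each transversal, but their topology may fail every separation axiom. For Riemannian foliations, a transverse Bonnet--Myers theorem is due to Hebda \cite{hebda}. For Lorentzian foliations, Caramello, Puel Martins and Costa e Silva \cite{cms} introduced a transverse causality theory, since extended to stable causality and time functions in \cite{mce}. Their main result \cite[Thm.~A]{cms} is the bound $\pi/\sqrt C$ for transversely globally hyperbolic foliations with \emph{compact leaves} and \emph{Hausdorff leaf space}. We know of no later improvement of it. As they observe, these two assumptions force the leaf space to be an orbifold, and they raise the possibility of reaching other leaf spaces by avoiding compactness. Our first goal is to do so.

\begin{thmx}\label{thmA}
Let $(M,\f,g_\intercal)$ be a transversely globally hyperbolic Lorentzian foliation of codimension $q\geq2$ whose leaf space is locally Hausdorff.
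\begin{itemize}
\item[i)] Any two leaves $L\ll L'$ are at finite transverse distance, and this distance is realized by a transversely timelike curve whose local projections are geodesics.
\item[ii)] If $\ric_\intercal\geq(q-1)C>0$ on unit transversely timelike vectors, then
$$\diam_\intercal(M,\f,g_\intercal)\leq\frac{\pi}{\sqrt C}.$$
\end{itemize}
\end{thmx}

No compactness or completeness is asked of the leaves. The topological hypothesis is automatic for the foliation by the connected components of the fibers of any submersion, since small transversals then embed in the leaf space.

Leaves are still closed in Theorem \ref{thmA}. To go further we trade separation for a condition on holonomy, called \emph{non-branching} (Definition \ref{def:nb}). It holds for all suspensions, and whenever the holonomy pseudogroup is complete in the sense of Haefliger \cite{haefliger}. We say that $\f$ is \emph{causally separated} if any two leaves $L<L'$ have disjoint saturated neighborhoods. This is the case if there is a \emph{transverse time function}, that is, a continuous function which is constant on leaves and strictly increasing along future-directed transversely causal curves.

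\begin{thmx}\label{thmB}
Let $(M,\f,g_\intercal)$ be a transversely globally hyperbolic Lorentzian foliation which is non-branching and causally separated. Then both conclusions of Theorem \ref{thmA} hold, except that the curve in $(i)$ ends on a leaf with the same closure as $L'$.
\end{thmx}

In both theorems the bound is attained by leaf spaces that are not orbifolds (Examples \ref{ex:slab} and \ref{ex:dense}).

One would most like to dispense with all hypotheses other than causal and curvature conditions. Foliations with dense leaves show that transverse global hyperbolicity does not by itself exclude closed timelike curves \cite[\S5]{cms}, so the natural conjecture would also assume the lower rungs of the causal ladder. Our second goal is to disprove this conjecture.

\begin{thmx}\label{thmC}
For every $q\geq2$ and $C>0$ there is a transversely globally hyperbolic Lorentzian foliation of codimension $q$ such that
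\begin{itemize}
\item[i)] $\ric_\intercal\geq(q-1)C$ on unit transversely timelike vectors;
\item[ii)] it has a transverse time function whose level sets are the closures of the leaves;
\item[iii)] $d_\intercal(L,L')=+\infty$ whenever $L\ll L'$.
\end{itemize}
\end{thmx}

By $(ii)$ this foliation is transversely distinguishing and causally separated. Together with Example \ref{ex:null}, it shows that neither of the two extra hypotheses of Theorem \ref{thmB} can be omitted. One intermediate case is left open in Remark \ref{rmk:open}.

The proof in \cite{cms} makes $M$ itself into a globally hyperbolic spacetime, and this is where compact leaves are needed. We maximize length in the leaf space instead. Section \ref{sec:prelim} sets up notation and gives examples. Section \ref{sec:local} studies the transverse distance near a leaf. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec:main}, and Theorem \ref{thmC} in Section \ref{sec:counter}.

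\section{Preliminaries}\label{sec:prelim}

Throughout, $(M,\f,g_\intercal)$ is a smooth, transversely time-oriented Lorentzian foliation of codimension $q\geq2$ on a connected, Hausdorff, second countable manifold. Causal curves are piecewise smooth and future-directed. Standard facts about spacetimes are used as in \cite{beem,oneill}.

\subsection{Leaf space causality}

Let $X=M/\f$ with the quotient topology. We denote its points by Greek letters, and write $\xi\ll\eta$ [resp.\ $\xi<\eta$] if a transversely timelike [resp.\ causal] curve goes from the leaf $\xi$ to the leaf $\eta$. As usual $\xi\leq\eta$ allows equality. The foliation is \emph{transversely globally hyperbolic} if it is transversely strongly causal and all the sets
$$J(\xi,\eta)=\{\zeta\in X:\xi\leq\zeta\leq\eta\}$$
are compact. Compactness refers only to open covers, so compact sets need not be closed. We use the following results of \cite[\S\S4--5]{cms}.
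\begin{itemize}
\item The relations $\ll$ and $\leq$ are transitive, and $\ll$ is open. Each of $\xi\ll\zeta\leq\eta$ and $\xi\leq\zeta\ll\eta$ implies $\xi\ll\eta$.
\item Transverse strong causality holds if and only if the sets $\{\zeta:\alpha\ll\zeta\ll\beta\}$ form a basis of $X$. Equivalently, $X$ has a basis of \emph{causally convex} open sets, that is, open sets containing $J(\xi,\eta)$ whenever they contain $\xi$ and $\eta$.
\item If $X$ is $T_1$ and transverse strong causality holds, then $\xi<\xi$ never occurs.
\end{itemize}

The \emph{transverse distance} $d(\xi,\eta)=d_\intercal(\xi,\eta)$ is the supremum of the $g_\intercal$-lengths of the transversely causal curves from $\xi$ to $\eta$, or $0$ if there are none. Its supremum is $\diam_\intercal(M,\f,g_\intercal)$.

We write $\xi\approx\eta$ if $\xi$ and $\eta$ belong to the same open sets, that is, if the two leaves have the same closure. A locally Hausdorff space is $T_1$, and then $\approx$ is equality.

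\subsection{Holonomy and chains}

Fix a total transversal $S$ with its induced time-oriented Lorentzian metric. Its Ricci tensor represents $\ric_\intercal$. The map $S\ni x\mapsto[x]\in X$ is continuous, open and onto. Hence $X$ is second countable, its compact subsets are sequentially compact, and every point has arbitrarily small compact neighborhoods. Moreover, if $\xi_n\to[x]$, then $\xi_n=[x_n]$ with $x_n\to x$. When $[x]=[y]$, some holonomy map takes $x$ to $y$. Holonomy maps are local isometries of $S$ which preserve the time-orientation and each leaf.

\begin{definition}[Non-branching]\label{def:nb}
A \emph{continuation} along a path $c$ in $S$ is a family of holonomy germs $h_t$ at $c(t)$ which, locally in $t$, are germs of a single holonomy map. We call $\f$ \emph{non-branching} if $S$ can be chosen so that, for each smooth $c\colon[0,1]\to S$, every continuation along $c|_{[0,1)}$ for which $h_t(c(t))$ converges in $S$ as $t\to1$ extends to $[0,1]$.
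\end{definition}

This is an analogue of the absence of bifurcating curves in non-Hausdorff spacetimes \cite{hajicek}. For the suspension of a group of isometries of a connected spacetime $S$, each continuation consists of the germs of one element of the group, so the condition holds.

A \emph{chain} is a finite sequence of smooth causal curves in $S$, its \emph{pieces}, each starting on the leaf on which the previous one ends. It is \emph{timelike} if all its pieces are, and its length $\ell$ is the sum of theirs. We often regard a chain as a continuous path in $X$.

A transversely causal curve in $M$ projects locally to a chain of the same length. Conversely, every chain arises in this way, by the argument of the waterfall lemma in \cite[\S4]{cms}. Indeed, in a foliated chart the leafwise component of a curve can be altered without changing its projection. Thus the initial point of a piece can be moved within its plaque, and in finitely many steps to the final point of the previous piece. So $\ll$, $<$ and $d$ may be computed with chains. In particular,
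$$d(\xi,\eta)\geq d(\xi,\zeta)+d(\zeta,\eta)\qquad\text{if }\xi\leq\zeta\leq\eta.$$

\begin{lemma}\label{lem:chains}
The following statements hold for any Lorentzian foliation.
\begin{itemize}
\item[1)] A chain of positive length can be replaced by a timelike chain with the same ends which is at least as long. In particular, $d(\xi,\eta)>0$ if and only if $\xi\ll\eta$.
\item[2)] The function $d$ is lower semicontinuous. Hence $d$ and $\ll$ depend only on $\approx$-classes.
\item[3)] Suppose a chain of positive length realizes the distance between its ends. Then its pieces can be parametrized as unit timelike geodesics, and at each junction a holonomy map takes the incoming velocity to the outgoing one.
\end{itemize}
\end{lemma}

\begin{proof}
Note first that a sufficiently short end of a piece can be carried by holonomy to the adjacent piece and attached to it.

$(1)$ Subdivide so that each piece lies in a convex neighborhood. There, a causal curve of positive length can be replaced by a timelike geodesic which is at least as long. Do this for one piece of positive length. Then pass short ends of it to its neighbors, which now have positive length, and repeat outwards.

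$(2)$ The two endpoints in $S$ of a timelike chain can be moved slightly, keeping it timelike and changing its length little. Now use $(1)$ and the openness of $S\to X$.

$(3)$ Each piece, prolonged by short ends of its neighbors, is a maximal causal curve in $S$. It is therefore an unbroken geodesic up to parametrization. One piece is timelike, so all are.
\end{proof}

\subsection{Examples}

The next lemma is a routine gluing construction, included for completeness.

\begin{lemma}\label{lem:realize}
Let $S$ be a time-oriented Lorentzian manifold, possibly disconnected. Let $\Gamma$ be the pseudogroup generated by countably many isometries $h_j\colon W_j\to W_j'$ between open subsets of $S$ which preserve time-orientation. If $S/\Gamma$ is connected, there is a Lorentzian foliation with total transversal $S$ whose leaves meet $S$ in the orbits of $\Gamma$.
\end{lemma}

\begin{proof}
Let $M_0\subset S\times\R^2$ be the open set which is the union of $S\times\R\times(-\infty,0)$ and all the sets
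$$W_j\times(4j,4j+1)\times[0,2),\qquad W_j'\times(4j+2,4j+3)\times[0,2).$$
Its projection to $S$ has connected fibers. For $y\in W_j$, $a\in(4j,4j+1)$ and $b\in(1,2)$, identify $(y,a,b)$ with $(h_j(y),a+2,3-b)$. This gluing map is a diffeomorphism between disjoint open sets, and its graph is closed in $M_0\times M_0$. So the quotient is a Hausdorff manifold. The foliation by fibers and the pullback of the metric descend to it.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\tau\colon X\to\R$ be continuous, nondecreasing along chains and strictly increasing along timelike chains. If each leaf is dense in its level set, then the open subsets of $X$ are the preimages of the open subsets of $\R$, and $\f$ is transversely globally hyperbolic.
\end{lemma}

\begin{proof}
By density, an open set $O\subset X$ equals $\tau^{-1}(\tau(O))$, and timelike curves through its points show that $\tau(O)$ is open. So preimages of open intervals form a causally convex basis. A non-empty $J(\xi,\eta)$ is mapped by $\tau$ onto $[\tau(\xi),\tau(\eta)]$, and is therefore compact.
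\end{proof}

Let $\mathbb A^q=(0,\pi)\times\mathbb H^{q-1}$ with the metric $-dt^2+\sin^2t\,g_{\mathbb H}$, where $\mathbb H^1=\R$. This is a globally hyperbolic region of anti-de Sitter space, with $\ric=q-1$ on unit timelike vectors.

\begin{example}[A non-Hausdorff leaf space]\label{ex:slab}
Apply Lemma \ref{lem:realize} to two copies of $\mathbb A^q$, identified where $t\notin[1,2]$. Then $X$ is locally Hausdorff but not Hausdorff. Every chain lies in one of the copies, so $J(\xi,\eta)$ is a union of at most two compact sets. A chain with both ends in one copy, along which $t$ grows by less than $1$, stays in that copy. This gives strong causality. So Theorem \ref{thmA} applies with $C=1$, and the diameter is exactly $\pi$.
\end{example}

\begin{example}[No closed leaves]\label{ex:dense}
Suspend a countable dense group of isometries of $\mathbb H^{q-1}$, acting on $\mathbb A^q$, over a surface with free fundamental group. Then $t$ is a transverse time function to which Lemma \ref{lem:criterion} applies. So Theorem \ref{thmB} applies with $C=1$, and again the diameter is $\pi$. Here $X$ is not even $T_0$.
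\end{example}

\section{Local causality on the leaf space}\label{sec:local}

In this section we assume that $\f$ is transversely strongly causal and that one of the following holds:
\begin{itemize}
\item[(a)] $X$ is locally Hausdorff;
\item[(b)] $\f$ is non-branching and causally separated.
\end{itemize}
A chain that stays near one leaf may still jump many times within a transversal, and so it might be long. We first rule this out. For an open set $U\subset S$, let $\leq_U$ and $d_U$ be the causal relation and the distance of the spacetime $U$. Each point of $S$ has arbitrarily small globally hyperbolic neighborhoods $U$. For these, $\leq_U$ is closed, and $d_U$ is finite, continuous and realized by geodesics.

\begin{lemma}[Lifting lemma]\label{lem:lift}
Let $x\in S$ and let $O_0$ be an open neighborhood of $[x]$. There are sets $x\in V\subset B\subset U\subset S$, with $V$ open, $B$ compact, $U$ open and globally hyperbolic, $[U]\subset O_0$ and $[V]$ causally convex, which have the following property and its time dual.

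If $y\in V$ and $c$ is a timelike chain from $[y]$ to $\eta\in[V]$, then there is $y'\in B$ with $[y']=\eta$ and $d_U(y,y')\geq\ell(c)$.
\end{lemma}

\begin{proof}
In case (a), shrink $O_0$ so that it is Hausdorff. Choose a globally hyperbolic $U\ni x$ with $[U]\subset O_0$ and a compact neighborhood $B\subset U$ of $x$. Let $R$ be the compact set of points of $\partial B$ which are causally related to $x$ in $U$.

For $z\in R$, the leaves $[z]$ and $[x]$ have disjoint neighborhoods. This is the hypothesis in case (b). In case (a) it holds because $X$ is $T_1$, so that $[z]\neq[x]$. By compactness there are disjoint open sets $N\supset[R]$ and $N'\ni[x]$. As $\leq_U$ is closed, $x$ has an open neighborhood $V_0\subset\inte B$ such that $[z]\in N$ for every $z\in\partial B$ causally related in $U$ to a point of $V_0$. Take a causally convex open set $O$ with $[x]\in O\subset N'\cap[V_0]$, and put $V=\{y\in V_0:[y]\in O\}$. Then $[V]=O$, and
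\begin{equation}\label{eq:noexit}
\text{no $z\in\partial B$ with $[z]\in O$ is causally related in $U$ to a point of $V$.}
\end{equation}
These choices are time-symmetric, so it suffices to prove the stated property. By causal convexity $c$ is a path $[0,1]\to O$.

In case (a), consider the set of those $t\in[0,1]$ for which some $z\in B$ satisfies
$$[z]=c(t),\qquad y\leq_Uz,\qquad d_U(y,z)\geq\ell(c|_{[0,t]}).$$
It contains $0$, and it is closed because $B$ is compact and $O_0$ is Hausdorff. Let $t$ be its maximum and $z$ a corresponding point. By \eqref{eq:noexit}, $z\in\inte B$. If $t<1$, a holonomy map carries a short portion of $c$ after $t$ to a timelike curve in $B$ starting at $z$. The reverse triangle inequality in $U$ then contradicts maximality. So $t=1$.

In case (b), choose a holonomy germ taking the initial point of the first piece to $y$. Continue it along that piece as far as possible with image in $\inte B$. Suppose the maximal continuation is defined only on a half-open interval $[0,t)$. Its image is a timelike curve in the compact subset $B$ of the strongly causal spacetime $U$, so it has an endpoint $z\in B$. By non-branching the continuation extends to $t$. Then $[z]=c(t)$, and $z\in\inte B$ by \eqref{eq:noexit}, against maximality. So the whole piece lifts. Repeating with the other pieces, we obtain a timelike curve in $B$ of length $\ell(c)$ from $y$ to a point of the leaf $\eta$.
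\end{proof}

\begin{definition}[Good sets]
A causally convex open set $O\subset X$ is \emph{good} if
\begin{itemize}
\item[(G1)] whenever a sequence converges both to $\xi\in O$ and to $\xi'\in O$, we have $\xi\approx\xi'$;
\item[(G2)] $d$ is bounded and continuous on $O\times O$;
\item[(G3)] for $\xi\ll\eta$ in $O$ there is a chain of length $d(\xi,\eta)$ from $\xi$ to some $\eta'\approx\eta$, and also one from some $\xi'\approx\xi$ to $\eta$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:good}
Every point of $X$ lies in a good set.
\end{proposition}

\begin{proof}
We first check (G1) for any set $[V]$ given by Lemma \ref{lem:lift}. Let $\xi_n$ converge to $\xi\in[V]$ and to $\xi'=[y]$, where $y\in V$. Write $\xi_n=[y_n]$ with $y_n\to y$. We claim that $\alpha\ll\xi$ implies $\alpha\ll\xi'$. Moving $\alpha$ forward along a timelike chain to $\xi$, we may assume $\alpha\in[V]$. By lower semicontinuity there is $\delta>0$ with $d(\alpha,\xi_n)>\delta$ for large $n$. The dual lifting property gives $a_n\in B$ with $[a_n]=\alpha$ and $d_U(a_n,y_n)>\delta$. Since $d_U$ is uniformly continuous on $B\times B$, we get $d_U(a_n,y)>0$ for large $n$, proving the claim. By symmetry and time duality, $\xi$ and $\xi'$ have the same chronological past and future. Strong causality gives $\xi\approx\xi'$.

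Given $x\in S$, we may therefore apply Lemma \ref{lem:lift} again, now with a set $O_0$ satisfying (G1). We show that the resulting $O=[V]$ is good. On $O\times O$ we have $d\leq\max_{B\times B}d_U$. Suppose that $\xi_n\to\xi$ and $\eta_n\to\eta$ in $O$, and that $d(\xi_n,\eta_n)\to r>0$. Choose $y_n\to y$ in $V$ with $[y_n]=\xi_n$ and $[y]=\xi$. Lifting almost maximal chains, we find $y_n'\in B$ with $[y_n']=\eta_n$ and $\liminf d_U(y_n,y_n')\geq r$. A subsequence of $(y_n')$ converges to some $y'\in B$, and $[y']\approx\eta$ by (G1) for $O_0$. Thus
$$d(\xi,\eta)=d(\xi,[y'])\geq d_U(y,y')\geq r.$$
This is upper semicontinuity, so (G2) holds. For constant sequences it gives $d_U(y,y')=d(\xi,\eta)$, and a maximal geodesic of $U$ from $y$ to $y'$ is the first chain required in (G3). The second is obtained dually.
\end{proof}

\section{Maximal geodesics and the transverse diameter}\label{sec:main}

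\subsection{A transverse Avez--Seifert theorem}

As in the classical theorem \cite{avez,seifert} and its version for Lorentzian length spaces \cite{ks}, we take a limit of almost maximal curves. The new difficulty is that limits in $X$ are not unique, so that those taken in different good sets need not fit together into a path. We use maximality to join them.

\begin{theorem}\label{thm:AS}
Suppose that $\f$ is transversely globally hyperbolic and satisfies \emph{(a)} or \emph{(b)}. If $\xi\ll\eta$, then $D=d(\xi,\eta)$ is finite, and there is a chain of length $D$ from $\xi$ to some $\eta'\approx\eta$.
\end{theorem}

\begin{proof}
\emph{Step 1: limits at a dense set of times.} Cover $J(\xi,\eta)$ by finitely many causally convex open sets $O_i$ such that $O_i\subset K_i\subset O_i'$, with $K_i$ compact and $O_i'$ good. Take timelike chains $c_n\colon[0,\ell_n]\to X$ from $\xi$ to $\eta$, parametrized by length, with $\ell_n\to D$. The sets $c_n^{-1}(O_i)$ are intervals which cover $[0,\ell_n]$. Their lengths are bounded by (G2), so $D<\infty$.

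Pass to a subsequence so that, for each $i$, these intervals are either all empty or have convergent endpoints. Let $T$ be the finite set of the limits of the endpoints, and let $A$ be the set of rationals in $(0,D)\setminus T$. For each component $I$ of $(0,D)\setminus T$ we can fix an index $i$ such that, for each $t\in I$, we have $c_n(t)\in O_i$ for large $n$. By a diagonal argument we may assume that $c_n(t)$ converges to a point $\gamma(t)\in K_i$ for all $t\in A\cap I$. Put $\gamma(0)=\xi$ and $\gamma(D)=\eta$. We claim that
\begin{equation}\label{eq:iso}
d(\gamma(s),\gamma(t))=t-s
\end{equation}
for $s<t$ in $A\cup\{0,D\}$.

If $s$ and $t$ lie in the same component, the inequality $\geq$ follows from (G2). In general, choose $s',t'\in A$ close to $s,t$ respectively, with $s<s'<t'<t$. The previous case and the openness of $\ll$ give $\gamma(s)\ll c_n(s')$ and $c_n(t')\ll\gamma(t)$ for large $n$; for $s=0$ or $t=D$ this is obvious. So $d(\gamma(s),\gamma(t))\geq t'-s'$, and $\geq$ holds in all cases. A strict inequality would give $d(\xi,\eta)>D$. This proves \eqref{eq:iso}.

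\emph{Step 2: one-sided limits.} We shall use the following fact and its time dual.
\begin{itemize}
\item[$(*)$] Let $0\leq t<D$, and suppose $\alpha\ll\gamma(s)$ for all $s\in A$ with $s>t$. Then, as $s\downarrow t$ in $A$, $\gamma(s)$ converges to some $\zeta\in J(\alpha,\eta)$, and $d(\zeta,\gamma(s))=s-t$ for such $s$ close to $t$.
\end{itemize}
Indeed, by compactness of $J(\alpha,\eta)$ there is a sequence $s_k\downarrow t$ in $A$ with $\gamma(s_k)\to\zeta\in J(\alpha,\eta)$. A causally convex neighborhood of $\zeta$ containing $\gamma(s_k)$ for $k\geq k_0$ contains $\gamma(s)$ for all $s\in A\cap(t,s_{k_0})$. This gives the convergence. The last assertion follows from \eqref{eq:iso} and (G2) in a good set around $\zeta$.

\emph{Step 3: filling the gaps.} Let $t\in(0,D)\setminus A$ and take $r_k\uparrow t$ in $A$. Apply $(*)$ with $\alpha=\gamma(r_k)$ to get points $\zeta_k\geq\gamma(r_k)$ of $J(\xi,\eta)$. Infinitely many of them lie in the same $O_i'$. They are limits of the same sequence, so they are $\approx$-equivalent by (G1). Let $\gamma(t)$ be one of these.

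If $s\in A$ and $s<t$, then $\gamma(s)\ll\gamma(r_k)\leq\zeta_k\approx\gamma(t)$ for a suitable $k$, so $\gamma(s)\ll\gamma(t)$. If $s\in A$ and $s>t$, then $\gamma(t)\ll\gamma(s)$ by $(*)$. Now $\gamma$ is defined on all of $[0,D]$. Inserting points $s',t'\in A$ as in Step 1, we see that \eqref{eq:iso} holds for all $s<t$.

\emph{Step 4: continuity.} Let $t<D$, and apply $(*)$ with $\alpha=\gamma(t)$. Suppose the resulting $\zeta\geq\gamma(t)$ differs from $\gamma(t)$. Then there is a chain $c$ from $\gamma(t)$ to $\zeta$. For $s\in A$ slightly larger than $t$, (G3) provides a chain of length $s-t$ from $\zeta$ to a leaf equivalent to $\gamma(s)$. By \eqref{eq:iso}, the concatenation realizes the distance between its ends, and $\ell(c)=0$. But the concatenation is timelike by Lemma \ref{lem:chains}(3), a contradiction.

Thus $\gamma(s)\to\gamma(t)$ as $s\downarrow t$ in $A$, and dually as $s\uparrow t$ when $t>0$. Since $\gamma$ is increasing and $X$ has a causally convex basis, $\gamma$ is continuous.

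Finally, choose $0=t_0<\dots<t_m=D$ so that each $\gamma([t_{j-1},t_j])$ lies in a good set, and put $\xi_0=\xi$. Given $\xi_{j-1}\approx\gamma(t_{j-1})$, (G3) yields a chain of length $t_j-t_{j-1}$ from $\xi_{j-1}$ to some $\xi_j\approx\gamma(t_j)$. The concatenation of these chains is the one we want.
\end{proof}

\subsection{Transverse diameter}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Item $(i)$ follows from Theorem \ref{thm:AS} and Lemma \ref{lem:chains}.

For $(ii)$ we run Myers' argument along the chain. Let $\xi\ll\eta$ and let $\sigma$ be the maximal chain of Theorem \ref{thm:AS}, parametrized by length on $[0,D]$. Take parallel orthonormal fields $E_1,\dots,E_{q-1}$ normal to its first piece. Extend them to the other pieces using parallel transport and the differentials of the holonomy maps of Lemma \ref{lem:chains}(3). With $f(t)=\sin(\pi t/D)$, vary each piece by
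$$\sigma_{a,\varepsilon}(t)=\exp_{\sigma(t)}\bigl(\varepsilon f(t)E_a(t)\bigr).$$
Isometries commute with exponential maps and there are finitely many junctions. So for small $\varepsilon$ this is again a timelike chain with the same ends, and its length is at most $D$. The transversal curves of the variation are geodesics, so the second variation formula has no boundary terms on any piece. Summing over pieces and over $a$,
$$0\geq\sum_{a=1}^{q-1}\frac{d^2}{d\varepsilon^2}\Big|_{0}\ell(\sigma_{a,\varepsilon})
=\int_0^D\bigl(f^2\ric(\sigma',\sigma')-(q-1)f'^2\bigr)dt
\geq\frac{(q-1)D}{2}\Bigl(C-\frac{\pi^2}{D^2}\Bigr).$$
Hence $D\leq\pi/\sqrt C$.
\end{proof}

\section{Contrasting causal and topological hypotheses}\label{sec:counter}

We first show that causal separation cannot be weakened to transverse causality in Theorem \ref{thmB}, even for suspensions.

\begin{example}\label{ex:null}
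Let $S=\{(u,v,x,z):z>0\}$ with the anti-de Sitter metric $z^{-2}(-2\,du\,dv+dx^2+dz^2)$, time-oriented by $\partial_u+\partial_v$. Here $\ric=3$ on unit timelike vectors. Fix algebraically independent numbers $a,b>0$, and suspend the countable group of isometries
$$(u,v,x,z)\longmapsto\bigl(u,\ \lambda^2v+P(a^2,b^2),\ \lambda x+P(a,b),\ \lambda z\bigr),$$
where $\lambda=a^ib^j$ with $i,j\in\mathbb Z$, and $P$ is a Laurent polynomial with rational coefficients. The factors $\lambda$ are dense in $(0,\infty)$. The translation parts form a $\Q$-subspace of $\R^2$ containing $(1,1)$ and $(a^2,a)$, so they are dense too. Hence orbits are dense in the levels of $u$, and the foliation is transversely globally hyperbolic by Lemma \ref{lem:criterion}.

A closed chain would lift to a causal curve from a point to one of its images. Along it $u$ is constant, which forces $x$ and $z$ to be constant and $v$ to increase. But then $\lambda=1$ and $P(a,b)=0$, so $P=0$, a contradiction. So the foliation is transversely causal. Nevertheless the timelike line $u=v$, $x=0$, $z=1$ has infinite length.
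\end{example}

The rest of the section proves Theorem \ref{thmC}. We shall build a time function on a surface of constant curvature, each germ of which reappears, up to isometry, on a dense subset of its own level. As for Toeplitz sequences \cite{jk}, this is achieved by repeatedly inserting copies of what has already been built into the space that is left.

\subsection{Tame functions}

Write the metric of $\mathbb A^2$ as $-dt^2+\sin^2t\,d\theta^2$. Let $S$ be the disjoint union of copies $S_n$ of $\mathbb A^2$, $n\in\mathbb N$. Let $(a_n,b_n)$ enumerate $\Q_{>0}\times\Q$, and define $\tau_0=a_nt+b_n$ on $S_n$.

The coordinates $(x^0,x^1)=(\log\tan(t/2),\theta)$ identify each $S_n$ conformally with the Minkowski plane. Norms, balls, segments and diameters below are the Euclidean ones of these coordinates. A \emph{diamond} is a compact rectangle with null sides. All isometries are understood to preserve orientation and time-orientation. A covector is \emph{positive} if it is positive on all future causal vectors.

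A \emph{chart} is an isometry $(t,\theta)$ from a connected open subset of $S$ onto an open subset of $\mathbb A^2$. A \emph{model function} is a function $at+b$ in some chart, with $a>0$. Model functions are real analytic. As the curvature is constant, there is one near any point $x$ with any prescribed value and positive differential at $x$. If we require $t(x)=\pi/2$, it depends smoothly on these data.

\begin{definition}
A function $\tau\colon S\to\R$ is \emph{tame} if it equals $\tau_0$ outside a compact set and is locally obtained from finitely many model functions by taking maxima and minima. A point is \emph{regular} for $\tau$ if near it $\tau$ is a function of $t$ alone in some chart, and \emph{singular} otherwise.
\end{definition}

Given a tame $\tau$ and a compact subset of $S$, there is a compact set $\Omega$ of positive covectors such that
\begin{equation}\label{eq:slope}
\min_{\omega\in\Omega}\omega(v)\leq\tau(y+v)-\tau(y)\leq\max_{\omega\in\Omega}\omega(v)
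\end{equation}
for all segments $[y,y+v]$ in that subset. Indeed, such bounds hold locally for model functions and pass to maxima and minima. In particular $\tau$ is locally Lipschitz and strictly increasing along causal curves.

The level curves of $t$ have geodesic curvature $\cot t$, and $t$ measures the distance between them. So a single arc of a level curve determines $t$ nearby, and with it $d\theta$. Consequently $Z=\partial_\theta$ is a well-defined spacelike Killing field on the regular set of $\tau$. Its flow preserves $\tau$, and every isometry preserving $\tau$ preserves $Z$.

\begin{lemma}\label{lem:sing}
The singular set of a tame function is compact and meets each level in a finite set.
\end{lemma}

\begin{proof}
Compactness is clear. Let $\tau(x)=s$. Near $x$, the value of $\tau$ is always that of one of finitely many model functions $f_i$ with $f_i(x)=s$. By analyticity, in a small neighborhood of $x$ any two of the curves $\{f_i=s\}$ either coincide or meet only at $x$. Let $y\neq x$ be a point of this neighborhood with $\tau(y)=s$. The $f_i$ with $f_i(y)=s$ share a level curve, so they are functions of the same $t$. Near $y$ the continuous function $\tau$ takes only their values, so it is locally constant on the levels of $t$. Thus $y$ is regular, and singular points are isolated in their level.
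\end{proof}

\subsection{Inserting copies}

\begin{definition}
A \emph{link} for $\tau$ is the restriction $h\colon Q\to Q'$ of an isometry to a diamond $Q$, whose image $Q'$ is a diamond, such that $\tau\circ h=\tau$ on $Q$. A \emph{system} $(\tau,\g)$ consists of a tame function and a finite set of links for it, closed under inversion, such that the equivalence relation generated by $\g$ has classes of bounded cardinality.
\end{definition}

\begin{proposition}\label{prop:step}
Let $(\tau,\g)$ be a system, $K$ a diamond, $O\subset S$ an open set with $\tau(K)\subset\tau(O)$, and $\varepsilon>0$. There is a system $(\tau',\g')$ with $\g\subset\g'$ and $|\tau'-\tau|<\varepsilon$ such that every point of $K$ is carried into $O$ by a composition of links of $\g'$, each applied at an interior point of its domain.
\end{proposition}

\begin{proof}
Add the identity of $K$ to $\g$. The words ``equivalent'' and ``saturation'' will refer to the relation $\sim$ generated by $\g$, whose classes have at most $m$ points. This relation is given by the finitely many compositions of at most $m$ links, so saturations of compact sets are compact.

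Let $E$ be the saturation of the union of the singular set and the boundaries of the domains of all links. A null segment meets a level at most once. So, by Lemma \ref{lem:sing}, $E$ is compact and meets each level in a finite set. The domain of any composition $g$ of links meets $S\setminus E$ in a union of components of $S\setminus E$, and there $g$ preserves $Z$. If $g$ fixes a point of such a component, its differential there fixes $Z$ and so is the identity. Then $g$ is the identity on the component.

We shall copy a neighborhood of $F=E\cap K$ into $O$, and slide the rest of $K$ into that neighborhood along $Z$.

Each level in $\tau(K)$ meets $O$ in an infinite set, hence at a point outside $E$. Taking finitely many closed $(t,\theta)$-rectangles around such points, we find a compact set $Y\subset O\setminus E$ and $\delta>0$ such that each level in $\tau(K)$ contains an arc in $Y$ of diameter at least $\delta$. In what follows $r>0$ is small, and no constant depends on $r$ or on the points chosen in $K$ and $Y$.

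\emph{Step 1: one copy.} Let $y\in K$ and $x\in Y$ with $\tau(x)=\tau(y)$, and put
$$Q=\{y+v:|v^0|+|v^1|\leq2r\}.$$
Let $h$ be the local isometry with $h(y)=x$ whose differential at $y$ is a positive multiple of the identity. Its inverse is defined on a ball of uniform radius about $x$. We modify $\tau$ near $x$ so that it equals $\tau\circ h^{-1}$ on the diamond $h(Q)$.

Take $\Omega$ as in \eqref{eq:slope} for a compact neighborhood of $Y$. Choose positive covectors $\omega_1,\omega_2,\omega_3$ spanning a triangle with $\Omega$ in its interior. Let $f_i$ be model functions with $f_i(x)=\tau(x)$ and $df_i(x)=\omega_i$, normalized as above. By \eqref{eq:slope} and Taylor's formula there is $\kappa>0$ such that, at the points $x+v$ of a ball of uniform radius,
$$\min_if_i\leq\tau-\kappa|v|,\qquad\max_if_i\geq\tau+\kappa|v|.$$
For some constant $A$, the functions $f_i$ and $\tau\circ h^{-1}$ differ from $\tau(x)$ by at most $Ar$ on $h(Q)$. On the ball, define
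\begin{gather*}
\tau^+=\max\bigl(\tau,\ \min_if_i+2Ar\bigr),\qquad\tau^-=\min\bigl(\tau,\ \max_if_i-2Ar\bigr),\\
\widehat\tau=\max\bigl(\tau^-,\ \min(\tau^+,\tau\circ h^{-1})\bigr).
\end{gather*}
On $h(Q)$ we have $\tau^-\leq\tau\circ h^{-1}\leq\tau^+$, so $\widehat\tau=\tau\circ h^{-1}$ there. Everywhere $|\widehat\tau-\tau|\leq2Ar$, and $\widehat\tau=\tau$ where $|v|\geq2Ar/\kappa$. Thus there is a constant $\Lambda$ such that $h(Q)$ and the support of $\widehat\tau-\tau$ lie in the interior of the closed ball $B_x$ of radius $\Lambda r$ about $x$. We call $B_x$ a \emph{block}. For small $r$ all blocks lie in a fixed compact subset $Y'$ of $O\setminus E$.

\emph{Step 2: room for all copies.} Let $\{y_1,\dots,y_k\}\subset F$ be a maximal set with mutual distances at least $r$. The interiors of the corresponding diamonds $Q_j$ cover $F$. We claim that for small $r$ there are $x_j\in Y$, with $\tau(x_j)=\tau(y_j)$, such that the blocks $B_{x_j}$ are disjoint and no two distinct points of their union are equivalent.

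For a composition $g$ of links, the points of $Y'$ that are moved by $g$ form a compact set, so their displacement is bounded below. Hence for small $r$ no single block contains two distinct equivalent points.

A composition of at most $m$ links which is defined at one point of a block is defined on all of it, with a uniform Lipschitz constant. So there are constants $\Lambda_1,\Lambda_2$ with the following property: if $B_x$ meets the saturation of $B_{x_i}$, then $x$ is within $\Lambda_1r$ of the class of $x_i$, and $|\tau(x)-\tau(x_i)|\leq\Lambda_2r$.

Let $n(r)$ be the maximum over $s\in\tau(K)$ of the number of indices $i$ with $|\tau(y_i)-s|\leq\Lambda_2r$. We show that
\begin{equation}\label{eq:count}
r\,n(r)\to0\quad\text{as }r\to0.
\end{equation}
Cut $K$ into strips of width $r$ in the coordinate $x^1$. By \eqref{eq:slope}, the points counted for a given $s$ which lie in one strip are within a constant multiple of $r$ of each other, so their number is bounded. Now let $r\to0$ along a sequence for which the maximizing levels converge to some $s_*$. Given $\rho>0$, the points counted eventually lie within $\rho$ of the finite set $F_*=F\cap\tau^{-1}(s_*)$. They then occupy at most $|F_*|(2\rho/r+2)$ strips. Since $\rho$ is arbitrary, \eqref{eq:count} follows.

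Choose the $x_j$ one at a time. The earlier choices exclude from the level of $y_j$ at most $m\,n(r)$ balls of radius $\Lambda_1r$. By \eqref{eq:count}, for small $r$ these cannot cover an arc of diameter $\delta$. This proves the claim.

\emph{Step 3: the new function.} Let $P$ be the saturation of the blocks. By Step 2 and the remark on fixed points, it is a finite disjoint union of sets $g(B_{x_j})$, where $g$ is a possibly empty composition of links, uniquely determined on $B_{x_j}$ by its image. Let $h_j$ and $\widehat\tau_j$ be given by Step 1 for the pair $(y_j,x_j)$. Put $\tau'=\widehat\tau_j\circ g^{-1}$ on $g(B_{x_j})$, and $\tau'=\tau$ outside $P$. Then $\tau'$ is tame and the elements of $\g$ are links for it.

For small $r$ we have $|\tau'-\tau|<\varepsilon$. The $Q_j$ then also miss $P$, because they lie within $2r$ of $E$, whereas $P$ lies in the saturation of $Y'$, a compact set disjoint from $E$. Fix such an $r$. Then each $h_j|_{Q_j}$ is a link for $\tau'$, and these links carry every point of $W=\bigcup_j\inte Q_j$ into $O$.

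\emph{Step 4: the remaining points.} The saturation of $O\setminus E$ is open and contains $P$. Its points are already carried into $O$ by links applied at interior points. Let $K'$ be the compact set obtained by removing this saturation and $W$ from $K$. It misses $E\cup P$.

Let $\Phi$ be the local flow on $S\setminus E$ of the field $Z$ of the \emph{old} function $\tau$. Since $Z$ is spacelike, $x^1$ is monotone along each orbit, with speed bounded below on compact sets. Therefore
\begin{equation}\label{eq:time}
\text{orbits spend a uniformly bounded time in each compact subset of $S\setminus E$.}
\end{equation}
As $\partial K\subset E$, the orbit of a point $y\in K'$ stays in $K$, and by \eqref{eq:time} it accumulates on $F$. So $\Phi_p(y)\in W$ for some rational $p$. The isometry $\Phi_p$ maps a small diamond around $y$ onto a diamond in $W$, both disjoint from $E\cup P$. This restriction is a link for $\tau$, hence for $\tau'$. Choose finitely many of these \emph{slides} so that the interiors of their domains cover $K'$.

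Let $\g'$ consist of $\g$, the slides, the $h_j|_{Q_j}$, and their inverses. It carries every point of $K$ into $O$ in the required way.

\emph{Step 5: the classes remain bounded.} Let $\sim_1$ be generated by $\g$ and the slides, and let $\nu$ be a common denominator of the times $p$. The links of $\g$ map whole orbits of $\Phi$ onto whole orbits and commute with $\Phi$. So the $\sim_1$-class of a point $y\notin E$ is contained in
$$\{\Phi_p(y'):y'\sim y,\ p\in\nu^{-1}\mathbb Z\}.$$
A $\sim_1$-class which is not a $\sim$-class lies in the saturation $H$ of the domains and images of the slides. This is a compact subset of $S\setminus E$. By \eqref{eq:time}, applied to a compact neighborhood of $H$, the number of $p\in\nu^{-1}\mathbb Z$ with $\Phi_p(y')\in H$ is bounded independently of $y'$. So the $\sim_1$-classes have at most $m_1$ points, for some $m_1$.

On $P$ the $\sim_1$-classes are $\sim$-classes, and each meets the union of the blocks exactly once. So the $h_j$ attach such a class to at most one point, which lies outside $P$. Each point outside $P$ is attached to at most $k$ such classes. Hence the classes of $\g'$ have at most $m_1(1+km)$ points.
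\end{proof}

\subsection{The limit foliation}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $(K_k,O_k)_{k\geq1}$ list all pairs consisting of a diamond with rational vertices and an open disc with rational center and radius, in any components of $S$, each pair appearing infinitely often. Start with the system $(\tau_0,\emptyset)$. If $\tau_{k-1}(K_k)\subset\tau_{k-1}(O_k)$, obtain $(\tau_k,\g_k)$ from Proposition \ref{prop:step} with an error $\varepsilon_k\leq2^{-k}$. Otherwise leave the system unchanged.

The set of pairs $y\leq_Sy'$ with $y\neq y'$ is an increasing union of compact sets $R_k$. On $R_k$ the difference $\tau_k(y')-\tau_k(y)$ has a lower bound $\mu_k>0$. We choose the errors inductively so that $\varepsilon_j\leq2^{-j}\mu_k/3$ for all $k<j$. Then $\tau_k$ converges uniformly to a continuous function $\tau$ which is strictly increasing along causal curves. Each $\tau_k$ equals $\tau_0$ on all but finitely many components, so $\sup_{S_n}|\tau-\tau_0|\to0$ as $n\to\infty$. By the choice of $(a_n,b_n)$, it follows that $\tau(S)=\R$ and that
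\begin{equation}\label{eq:small}
\text{every open interval contains $\tau(S_n)$ for some $n$.}
\end{equation}

Let $\Gamma$ be generated by the links of all the $\g_k$, restricted to the interiors of their domains. It preserves $\tau$. We claim that its orbits are dense in the levels. Let $\tau(x)=\tau(y)$ and let $O$ be a rational disc containing $x$. Choose $x^\pm\in O$ with $\tau(x^-)<\tau(x)<\tau(x^+)$, and a rational diamond $K\ni y$ with $\tau(K)\subset(\tau(x^-),\tau(x^+))$. By uniform convergence and connectedness of $O$, we have $\tau_k(K)\subset\tau_k(O)$ for all large $k$. So the pair $(K,O)$ is treated at some stage, and the orbit of $y$ meets $O$, as claimed.

Thus the invariant open subsets of $S$ are the preimages of open subsets of $\R$, and $S/\Gamma$ is connected. Lemma \ref{lem:realize} gives a Lorentzian foliation of codimension $2$ satisfying $(ii)$. It is transversely globally hyperbolic by Lemma \ref{lem:criterion}.

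For $q>2$, replace $S$ by its product with the Euclidean space $\R^{q-2}$. Let $\Gamma$ act on the first factor, and add the rational translations of the second. Orbits are still dense in the levels of $\tau$, so the same conclusions hold. A unit timelike vector $v=(v_1,v_2)$ has $\ric(v,v)=1+|v_2|^2\geq1$. Multiplying the metric by a constant gives $(i)$.

It remains to prove $(iii)$. Leaves on the same level are $\approx$-equivalent, so whether $\xi\ll\eta$ depends only on $\tau(\xi)$ and $\tau(\eta)$. Every level is crossed by a timelike curve. By compactness of $[\tau(\xi),\tau(\eta)]$ and transitivity, $\xi\ll\eta$ holds exactly when $\tau(\xi)<\tau(\eta)$. In that case, given $k$, choose $k$ disjoint open subintervals of $(\tau(\xi),\tau(\eta))$. By \eqref{eq:small} each contains the range of $\tau$ on some component, and that component contains a timelike segment of a fixed length $\ell_0>0$. These segments can be joined, in order, into a timelike chain from $\xi$ to $\eta$. So $d(\xi,\eta)\geq k\ell_0$ for every $k$.
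\end{proof}

\begin{remark}\label{rmk:open}
No leaf of the foliation in Theorem \ref{thmC} is closed. We do not know whether the diameter bound of Theorem \ref{thmA} persists when $M/\f$ is only assumed to be $T_1$, that is, when all leaves are closed. Hypotheses (a) and (b) enter the proof of that bound only through Lemma \ref{lem:lift}, so a counterexample would have to violate the conclusion of that lemma at some leaf.
\end{remark}

\end{document}
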